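\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tors}{\mathrm{tors}}

\title[One-cycles on contractible threefolds]{One-cycles on topologically contractible threefolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The generalized Serre question was settled for rational threefolds by Liu and Roy. Their main theorem says that a topologically contractible smooth affine complex threefold $X$ has $\CH^2(X)=0$ if the $0$-cycles of a smooth projective compactification are supported on a curve. We give a short proof that needs neither mixed Hodge theory nor the Abel--Jacobi map in codimension two. It starts from the classical fact that $\CH^2(X)$ has no torsion, and uses the density of torsion points in a Picard variety to move cycles into the boundary.
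\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A contractible CW complex carries only trivial topological vector bundles. By the Quillen--Suslin theorem, the same is true of algebraic vector bundles on affine space. There are many other smooth affine complex varieties whose underlying space is contractible, and they are the subject of the generalized Serre question:

\begin{question}[{\cite[Question 6]{AO}}]
If the complex points of a smooth affine variety over $\CC$ form a contractible space, must all of its algebraic vector bundles be trivial?
\end{question}

For surfaces the answer is yes, as a consequence of the rationality theorem of Gurjar and Shastri \cite{GS}. For threefolds, the work of Mohan Kumar--Murthy \cite{MKM} and Asok--Fasel \cite{AF} reduces the question to the vanishing of Chow groups. Several families of Koras--Russell threefolds were treated by Murthy \cite{Murthy}, Hoyois--Krishna--{\O}stv{\ae}r \cite{HKO} and Syed \cite{Syed}. Liu and Roy \cite[Section 4]{LR} then found a general criterion. We say that $\CH_0(Y)$ is \emph{supported on a curve} if $\CH_0(C_0)\to\CH_0(Y)$ is onto for some closed, possibly reducible, curve $C_0\subset Y$.

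\begin{theorem}[Liu--Roy; see Theorem \ref{main}]\label{intro main}
Let $\bar X$ be a smooth projective complex threefold such that $\CH_0(\bar X)$ is supported on a curve, and let $D\subset\bar X$ be a simple normal crossings divisor. If $X=\bar X\setminus D$ is affine and topologically contractible, then $\CH_1(X)=\CH^2(X)=0$.
\end{theorem}

\begin{corollary}[Liu--Roy; see Corollary \ref{bundles}]
Such a threefold $X$ has only trivial algebraic vector bundles. This applies in particular when $\bar X$ is rational or rationally connected.
\end{corollary}

The purpose of this note is to give a simpler proof of Theorem \ref{intro main}. The proof in \cite{LR} has four ingredients:
\begin{enumerate}
\item[(a)] the theorem of Bloch--Srinivas and Murre \cite{BS,Murre} that the Abel--Jacobi map $\CH^2(\bar X)_{\mathrm{hom}}\to J^3(\bar X)$ is an isomorphism;
\item[(b)] mixed Hodge theory, which shows that the Gysin maps from the components of $D$ together surject onto $H^3(\bar X,\QQ)$ and $H^4(\bar X,\QQ)$;
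\item[(c)] the semisimplicity of polarizable Hodge structures and the known cases of the Hodge conjecture, used to lift curve classes to the boundary;
\item[(d)] a finite generation argument, followed by an injectivity theorem of Srinivas, used to pass from rational to integral coefficients.
\end{enumerate}
The closest later result that we know is due to Lu \cite[Proposition 2.2]{Lu}: the group $\CH^2(X)_{\mathrm{hom}}$ is torsion for a smooth rationally connected quasi-projective variety $X$, of any dimension, with $\operatorname{Gr}^W_3H^3(X,\QQ)=0$. Its proof also goes through (a), (b) and (c).

We avoid all four steps by dealing with torsion first. A classical theorem of Bloch and Merkurjev--Suslin shows that $\CH^2(X)$ is torsion-free, so every torsion $1$-cycle class on $\bar X$ comes from $D$. By the decomposition of the diagonal, the homologically trivial $1$-cycles on $\bar X$ are, up to a multiple, parametrized by a Picard variety. Its torsion points are dense, and this forces the whole family to come from $D$. Finally, the hard Lefschetz theorem shows that the hyperplane sections of the components of $D$ span $H^4(\bar X,\QQ)$.

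No new input replaces (a)--(d). The torsion theorem, the decomposition of the diagonal and Picard varieties all enter the proof of (a), and hard Lefschetz is invoked in \cite{LR} for (c). Moreover, our argument does not need $X$ to be affine, and it uses the cohomology of $X$ only in degrees $2$ and $3$.

Three of the ideas are borrowed. The factorization of codimension two cycles through a Picard group is from \cite[proof of Theorem 1]{BS}. Comparing a group of cycles with an abelian variety by means of torsion points goes back to Roitman \cite{Roitman}, Bloch \cite{Bloch} and Murre \cite{Murre}. Our use of hard Lefschetz is the usual proof of the Hodge conjecture for curve classes. What we add is the observation that a torsion-point argument can be run modulo the cycles on $D$, so that $\CH^2(\bar X)_{\mathrm{hom}}$ never has to be computed.

\subsection{Outline}
Section \ref{properties} states the classical results that we use. Section \ref{threefolds} proves the theorem and deduces the statement about vector bundles.

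\section{Properties of divisors and codimension two cycles}\label{properties}
All varieties are over $\CC$, and $H^*$ denotes singular cohomology. A class $\Theta\in\CH^*(Y\times Y')$ on a product of smooth projective varieties acts by $\Theta_*\alpha=p_{Y'*}(p_Y^*\alpha\cdot\Theta)$. The same formula defines an action on integral cohomology, and the cycle class map $\cl$ commutes with these actions \cite[Chapters 16 and 19]{Fulton}.

Let $S$ and $S'$ be smooth projective surfaces, possibly disconnected. We need two standard properties of $\Pic(S)=\CH^1(S)$.
\begin{enumerate}
\item[(P1)] The kernel $\Pic^0(S)$ of $\cl:\Pic(S)\to H^2(S,\ZZ)$ is an abelian variety, and $\Pic(S)/\Pic^0(S)$ is finitely generated. This holds in every dimension.
\item[(P2)] For $\Theta\in\CH^2(S'\times S)$, the map $\Theta_*:\Pic(S')\to\Pic(S)$ restricts to a morphism of abelian varieties $\Pic^0(S')\to\Pic^0(S)$.
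\end{enumerate}
To see (P2), apply $\Theta$ to a Poincar\'e bundle on $\Pic^0(S')\times S'$. The result is a line bundle on $\Pic^0(S')\times S$ whose restriction to $\{L\}\times S$ is $\Theta_*L$, and the universal property of $\Pic^0(S)$ gives the morphism.

\subsection{Decomposition of the diagonal}
\begin{theorem}[{Bloch--Srinivas \cite[Proposition 1]{BS}}]\label{diagonal}
Let $Y$ be a connected smooth projective threefold such that $\CH_0(Y)$ is supported on a curve $C_0$. There are an integer $N>0$ and a divisor $W\subset Y$ such that $N\Delta_Y$ is rationally equivalent to the sum of a cycle on $C_0\times Y$ and a cycle on $Y\times W$.
\end{theorem}

Let $g:C\to Y$ and $f:S\to Y$ be the maps from projective resolutions of $C_0$ and $W$. A proper surjection is surjective on cycles with rational coefficients. After replacing $N$ by a multiple, we can therefore write
\begin{equation}\label{decomposition}
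N\Delta_Y=(g\times\id)_*\Lambda+(\id\times f)_*\Gamma,
\qquad \Lambda\in\CH^1(C\times Y),\quad\Gamma\in\CH^2(Y\times S).
\end{equation}
By the projection formula, $N\alpha=\Lambda_*g^*\alpha+f_*\Gamma_*\alpha$ for $\alpha\in\CH^2(Y)$. Here $g^*\alpha\in\CH^2(C)=0$. Thus we have maps
\begin{equation}\label{factor}
\CH^2(Y)\xrightarrow{\ \Gamma_*\ }\Pic(S)\xrightarrow{\ f_*\ }\CH^2(Y)
\qquad\text{with}\qquad f_*\Gamma_*=N\cdot\id.
\end{equation}

\subsection{Torsion in codimension two}
\begin{theorem}[{Bloch, Merkurjev--Suslin \cite[\S18]{MS}; see \cite[\S1]{CTSS}, \cite[\S3]{CT}}]\label{torsion}
For every smooth quasi-projective complex variety $X$ and every $n>0$, the $n$-torsion subgroup of $\CH^2(X)$ is a subquotient of $H^3_{\text{\rm\'et}}(X,\mu_n^{\otimes2})\cong H^3(X,\ZZ/n)$.
\end{theorem}

\begin{remark}
We use only the case $H^3(X,\ZZ/n)=0$, in which Bloch's argument takes a few lines. Consider the complex
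$$K_2(\CC(X))\xrightarrow{\ \partial\ }\bigoplus_{x\in X^{(1)}}\CC(x)^\times\xrightarrow{\ \operatorname{div}\ }\bigoplus_{x\in X^{(2)}}\ZZ.$$
By Kummer theory and the Merkurjev--Suslin theorem, its reduction modulo $n$ is the row $E_1^{\bullet,2}$ of the coniveau spectral sequence for $\mu_n^{\otimes 2}$. Since $E_1^{p,q}=0$ unless $0\le p\le q$, the middle cohomology of this row equals $E_\infty^{1,2}$, which is zero. So if a cycle $Z$ satisfies $nZ=\operatorname{div}(a)$, then $a=\partial(\xi)\,b^n$ for some $\xi$ and $b$. It follows that $nZ=n\operatorname{div}(b)$ in a free abelian group, whence $Z=\operatorname{div}(b)$.
\end{remark}

\section{One-cycles and vector bundles on contractible threefolds}\label{threefolds}
The following statement contains Theorem \ref{intro main}, since a contractible space satisfies \eqref{hypothesis}.

\begin{theorem}\label{main}
Let $\bar X$ be a connected smooth projective complex threefold such that $\CH_0(\bar X)$ is supported on a curve. Let $D\subset\bar X$ be a simple normal crossings divisor whose complement $X$ satisfies
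\begin{equation}\label{hypothesis}
H^2(X,\QQ)=0\qquad\text{and}\qquad H^3(X,\ZZ/n)=0\quad\text{for all }n>0.
\end{equation}
Then $\CH_1(X)=\CH^2(X)=0$.
\end{theorem}

\begin{proof}
By Theorem \ref{torsion}, the group $\CH^2(X)$ is torsion-free. Let $\widetilde D$ be the disjoint union of the components $D_1,\dots,D_r$ of $D$, and let $i:\widetilde D\to\bar X$ be the natural map. Every irreducible curve in $D$ lies on some $D_k$, so localization gives an exact sequence
\begin{equation}\label{localization}
\Pic(\widetilde D)\xrightarrow{\ i_*\ }\CH^2(\bar X)\longrightarrow\CH^2(X)\longrightarrow0.
\end{equation}
Choose $N$, $f:S\to\bar X$ and $\Gamma$ as in \eqref{factor}, with $Y=\bar X$. We make two claims.
\begin{enumerate}
\item \textbf{Claim 1:} $(f_*L)|_X=0$ for every $L\in\Pic^0(S)$.
\item \textbf{Claim 2:} For every $\alpha\in\CH^2(\bar X)$ there are $m>0$ and $\beta\in\CH^2(\bar X)$ such that $\beta|_X=m\alpha|_X$ and $\cl(\beta)=0$ in $H^4(\bar X,\ZZ)$.
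\end{enumerate}
They imply the theorem. Indeed, with the notation of Claim 2 we have $\cl(\Gamma_*\beta)=\Gamma_*\cl(\beta)=0$, so $\Gamma_*\beta\in\Pic^0(S)$. By \eqref{factor} and Claim 1,
$$Nm\,\alpha|_X=N\beta|_X=(f_*\Gamma_*\beta)|_X=0.$$
Hence $\alpha|_X=0$ for every $\alpha$, and $\CH^2(X)=0$ by \eqref{localization}.

\medskip
\textbf{Proof of Claim 1.} Put $P=\Pic^0(S)$, and consider the maps
$$u=\Gamma_*f_*:\Pic(S)\to\Pic(S),\qquad v=\Gamma_*i_*:\Pic(\widetilde D)\to\Pic(S).$$
They are induced by the correspondences $(f\times\id)^*\Gamma$ and $(i\times\id)^*\Gamma$. By (P2), the map $u$ restricts to an endomorphism of the abelian variety $P$, and $A=v(\Pic^0(\widetilde D))$ is an abelian subvariety of $P$. By (P1), the group $\operatorname{Im}(v)/A$ is finitely generated.

If $L\in P$ is a torsion point, then $(f_*L)|_X$ is torsion and therefore zero. By \eqref{localization} we get $f_*L\in\operatorname{Im}(i_*)$, so $u(L)\in\operatorname{Im}(v)$. Thus the morphism of abelian varieties
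$$P\xrightarrow{\ u\ }P\longrightarrow P/A$$
sends all torsion points into the finitely generated group $(P\cap\operatorname{Im}(v))/A$. By Lemma \ref{density} below, this morphism is zero.

Now let $L\in P$ be arbitrary. We have shown that $\Gamma_*f_*L=\Gamma_*i_*M$ for some $M\in\Pic^0(\widetilde D)$. Applying $f_*$ and using \eqref{factor} gives $Nf_*L=Ni_*M$. So $(f_*L)|_X$ is killed by $N$, and hence is zero.

\medskip
\textbf{Proof of Claim 2.} The exact sequence
$$\bigoplus_k\QQ\cdot[D_k]=H^2_D(\bar X,\QQ)\longrightarrow H^2(\bar X,\QQ)\longrightarrow H^2(X,\QQ)=0$$
shows that the classes $\cl(D_k)$ span $H^2(\bar X,\QQ)$. Let $h$ be an ample divisor class. By the hard Lefschetz theorem \cite[Theorem 6.25]{Voisin}, multiplication by $\cl(h)$ is an isomorphism $H^2(\bar X,\QQ)\to H^4(\bar X,\QQ)$. So the classes $\cl(h\cdot D_k)$ span $H^4(\bar X,\QQ)$. After clearing denominators and killing torsion, we find integers $m>0$ and $a_k$ such that
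$$\beta=m\alpha-\sum_k a_k\,h\cdot D_k$$
has class zero in $H^4(\bar X,\ZZ)$. Each $h\cdot D_k$ is supported on $D$, so $\beta|_X=m\alpha|_X$.
\end{proof}

\begin{lemma}\label{density}
Let $\varphi:P\to Q$ be a homomorphism of complex abelian varieties. If $\varphi(P_{\tors})$ lies in a finitely generated subgroup of $Q$, then $\varphi=0$.
\end{lemma}
\begin{proof}
The group $P_{\tors}\cong(\QQ/\ZZ)^{2\dim P}$ is divisible. Its image is both divisible and finitely generated, so it is zero. Since $P_{\tors}$ is dense in $P$, we get $\varphi=0$.
\end{proof}

This finishes the proof of the main theorem. The other two Chow groups are easier to handle, and we include the argument in order to recover the application in \cite{LR}.

\begin{corollary}\label{bundles}
Under the hypotheses of Theorem \ref{intro main}, we have $\CH_0(\bar X)\cong\ZZ$ and $\CH^p(X)=0$ for all $p>0$, and $X$ has only trivial algebraic vector bundles. In particular, the generalized Serre question has a positive answer for rational, or rationally connected, threefolds.
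\end{corollary}
\begin{proof}
The group $H^1(\bar X,\QQ)$ injects into $H^1(X,\QQ)=0$, so the Picard and Albanese varieties of $\bar X$ vanish. Hence $\Pic(\bar X)$ and its quotient $\Pic(X)$ are finitely generated. The Kummer sequence embeds $\Pic(X)/n$ in $H^2(X,\ZZ/n)=0$ for all $n>0$, so $\CH^1(X)=0$. Theorem \ref{main} gives $\CH^2(X)=0$.

Next, let the transpose of \eqref{decomposition} act on a point $y\in\bar X$. Since $\CH^3(S)=0$, we obtain $N[y]=g_*\Lambda_y$, where $\Lambda_y\in\Pic(C)$ is the restriction of $\Lambda$ to $C\times\{y\}$. Fix a point $y_0\in D$. The morphism $\bar X\to\Pic^0(C)$ given by $y\mapsto\Lambda_y-\Lambda_{y_0}$ factors through the Albanese variety, so it is zero. Thus $N$ kills the degree zero part of $\CH_0(\bar X)$. That group is generated by images of Jacobians of curves, so it is divisible and must vanish. Therefore $\CH_0(\bar X)=\ZZ[y_0]$, and localization gives $\CH^3(X)=0$.

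On a smooth affine complex threefold, a vector bundle of rank $2$ or $3$ is determined by its rank and its Chern classes in the Chow groups; see \cite[Theorem 1]{AF} and \cite[Theorem 2.1]{MKM}. By Serre's splitting theorem, a bundle of larger rank is the sum of a bundle of rank $3$ and a trivial bundle. As $\Pic(X)=0$, all vector bundles on $X$ are trivial.

Finally, if $X$ is rationally connected, resolution of singularities provides a rationally connected smooth projective compactification with simple normal crossings boundary. Any two of its points are rationally equivalent, so the hypothesis on $\CH_0$ holds.
\end{proof}

\end{document}
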